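# Half-spaces and the Conley index of the finite dimensional vortex equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Frauenfelder proved that the Conley index of a finite dimensional approximation to the toric vortex equations is the Thom space of the normal bundle of the constraint manifold. We give a short direct proof. A Lagrange function is affine in the multiplier, so its sublevel sets have convex fibres, and the Thom space can be read off from them. The proof uses no continuation, no Hessians, no Morse–Bott theory and no comparison estimate for the metrics. We also prove the two companion theorems, with a shorter argument for the compactness theorem.

## 1. Introduction

### The setting

Let $T^k$ act on $\mathbb C^n$ with weights $a_1,\dots,a_n\in\mathbb Z^k$. For $\xi\in\mathbb R^k$ put $A_\xi=\operatorname{diag}(\langle a_j,\xi\rangle)$. Identify the Lie algebra with $\mathbb R^k$ so that $\exp\xi$ acts as $e^{-iA_\xi}$. The moment map is $\mu(z)=\frac12\sum_j|z_j|^2a_j$. As in [F1], we assume:

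**(H)** $\mu$ is proper and $\tau\in\mathbb R^k$ is a regular value of $\mu$.

Let $S^1=\mathbb R/\mathbb Z$. For loops, $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ denote the real $L^2$ product and norm, and a bar denotes the mean value. On $\mathscr L_0=C^\infty(S^1,\mathbb C^n)\times\mathbb R^k$ the action functional is
$$
\mathcal A_0(z,\eta)=f(z)+\langle\eta,h(z)\rangle,\qquad f(z)=\tfrac12\langle i\partial_tz,z\rangle,\qquad h(z)=\overline{\mu(z)}-\tau .
$$

Loops $\xi:S^1\to\mathbb R^k$ of mean zero act on $C^\infty(S^1,\mathbb C^n\times\mathbb R^k)$ by the gauge transformations
$$
(z,\eta)\mapsto(e^{-iA_\xi}z,\ \eta-\partial_t\xi),
$$
and $\mathscr L_0$ is a global slice. It therefore carries two metrics. The first, $g_0$, is the $L^2$ metric. The second, $g_1$, is the quotient metric: the $g_1$-length of a vector is its $L^2$ distance from the tangent space of the gauge orbit. The gradient flow of $\mathcal A_0$ for $g_1$ is the vortex equation on the cylinder.

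A *finite dimensional approximation* is a subspace $V\times\mathbb R^k\subset\mathscr L_0$, where $V=V_1\oplus\dots\oplus V_n$ and $V_j$ is the complex span of the $e^{2\pi imt}$ with $m_j^-\le m\le m_j^+$.

For a function $F$ on a Riemannian manifold, let $S(F)$ be the union of the trajectories of $-\nabla F$ that are defined on $\mathbb R$ and have a limit point at each end. This is the invariant set of [F1, §5].

**Theorem A** (Frauenfelder). *Give $V\times\mathbb R^k$ either of the metrics $g_0,g_1$. Then $S(\mathcal A_0|_{V\times\mathbb R^k})$ is a compact isolated invariant set. Its Conley index is the Thom space of the normal bundle of $V\cap h^{-1}(0)$ in $V$. In particular the two indices agree.*

We also prove the general statement behind it, which is [F1, Theorem 5.2].

**Theorem 1** (Frauenfelder). *Let $M$ be a complete Riemannian manifold. Let $f:M\to\mathbb R$ and $h:M\to\mathbb R^k$ be smooth, with $h$ proper and $0$ a regular value of $h$. Give $M\times\mathbb R^k$ the product metric, and put*
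$$F(x,\lambda)=f(x)+\langle\lambda,h(x)\rangle .$$
*Then $S(F)$ is a compact isolated invariant set. Its Conley index is the Thom space of the normal bundle of $Z=h^{-1}(0)$ in $M$.*

### Previous work and what is new

The only earlier proof of these two theorems that I know is the one in [F1]. Later papers compare the Morse theory of $F$ with that of $f|_Z$. Frauenfelder [F2] does so by deforming the function. For $k=1$, Schecter–Xu [SX] and Frauenfelder–Weber [FW] use adiabatic limits. Those results concern flow lines and Morse homology rather than the pointed homotopy type, and they need more analysis.

The contribution here is the proof. Its main observation is that, for large $b$, projection to $M$ gives homotopy equivalences
$$
\{F\le b\}\simeq M,\qquad \{F\le -b\}\simeq M\setminus Z,
$$
because the fibres are convex. The Conley index is the quotient of the first sublevel set by the second, so it is the Thom space. The steps of the original proof are replaced as follows.

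| In [F1] | Here |
|---|---|
| Deformation of $f$ to $0$, uniform compactness for tame families (5.3, 5.4), and the continuation theorem | One index pair for the given flow |
| The Hessian, the Morse–Bott formula for the index, and identification of the negative eigenbundle (5.6) | Half-spaces are convex |
| Classification and comparison of critical values of moment maps (2.2, 2.3) | $h(z)=\mu(\lVert z_1\rVert,\dots,\lVert z_n\rVert)-\tau$ |
| Comparison estimate for $g_0$ and $g_1$ (3.1) | $z\perp iA_\xi z$ |

I keep, and reprove, the elementary lower bound for $|\nabla F|$ from [F1, Lemma 5.5]. The index pair is a version of the Gromoll–Meyer construction [GM, CG]. The half-space argument is an elementary real analogue of dimensional reduction for vanishing cycles (see [DP]). No result of these papers is assumed.

Theorem A is proved in Sections 2 and 3. Section 4 proves the remaining results of [F1], Theorems B and C.

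### Standard facts used

Let $\phi$ be a flow. Compact sets $L\subset N$ form an *index pair* for an invariant set $S$ if:

1. $S\subset\operatorname{int}(N\setminus L)$, and $S$ is the largest invariant subset of the closure of $N\setminus L$;
2. a forward orbit starting in $L$ stays in $L$ as long as it stays in $N$;
3. a forward orbit starting in $N$ cannot leave $N$ without first meeting $L$.

The *Conley index* of $S$ is the pointed homotopy type of $N/L$, where $N/\emptyset=N\sqcup\{*\}$. It does not depend on the pair [S]. These conditions involve the vector field only near $N$, so it does not matter how the field is cut off elsewhere to make it complete.

We use two textbook facts from topology.

* *Ehresmann's theorem.* A proper submersion to a ball is a trivial fibre bundle.
* *Maps of pairs* [M, Chapter 6, §5]. Let $P'\subset P$ and $Q'\subset Q$ be cofibrations. A map $(P,P')\to(Q,Q')$ that gives homotopy equivalences $P\to Q$ and $P'\to Q'$ is a homotopy equivalence of pairs. In particular $P/P'\simeq Q/Q'$.

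The inclusion of a regular sublevel set is a cofibration, because its boundary has a collar.

## 2. Proof of Theorem 1

### Step 1. Choice of constants

Choose $\varepsilon>0$ so that $h$ is a submersion at every point of the compact set $D=\{|h|\le\varepsilon\}$. Put $E=\{|h|\ge\varepsilon\}$. Ehresmann's theorem gives $D\cong Z\times B^k_\varepsilon$, with $h$ as the second projection. Thus the inclusion $E\subset M\setminus Z$ is a homotopy equivalence. Since $dh$ trivializes the normal bundle of $Z$, its Thom space is $D/\partial D=M/E$.

We have
$$
|\nabla F|^2=\Big|\nabla f+\sum_i\lambda_i\nabla h_i\Big|^2+|h|^2 .
$$
On $D$ the field $\nabla f$ is bounded, and $|\sum\lambda_i\nabla h_i|\ge c|\lambda|$ for some $c>0$. Hence
$$K=\{|\nabla F|\le\varepsilon\}$$
lies over $D$ and is compact. Its interior contains all critical points. Choose $b>0$ with $|F|<b$ on $K$ and $|f|<b$ on $D$, and put
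$$
X^+=\{F\le b\},\qquad X^-=\{F\le-b\}.
$$

### Step 2. The index is $X^+/X^-$

Let $\chi\ge0$ be a smooth compactly supported function equal to $1$ near $[-b,b]$. Let $\phi$ be the flow of $-\chi(F)\nabla F$. Along an orbit, $|\dot y|^2=-\chi(F)\frac{d}{ds}F(y)$, so $\int|\dot y|^2ds\le\int_{\mathbb R}\chi$. Orbits thus have finite length in finite time. By completeness, $\phi$ is defined for all time.

Fix $T>2b/\varepsilon^2$. In $\{|F|\le b\}\setminus K$ the function $F$ decreases at rate at least $\varepsilon^2$. Therefore:

$(*)$ *If $F(y)\le b$ and $F(\phi_Ty)\ge-b$, then $\phi_sy\in K$ for some $s\in(0,T)$.*

Define
$$
N=\phi_{[0,\infty)}(K)\cap\{F\ge-b\},\qquad L=N\cap X^- .
$$
By $(*)$, every point of $N$ was last in $K$ at most time $T$ ago. So $N=\phi_{[0,T]}(K)\cap\{F\ge-b\}$, which is compact.

The limit points of a gradient trajectory are critical, so they lie in $\operatorname{int}K$. Hence a trajectory in $S(F)$ satisfies $|F|<b$ throughout, is an orbit of $\phi$, and meets $\operatorname{int}K$ at arbitrarily negative times. It therefore lies in the open set
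$$
\phi_{[0,\infty)}(\operatorname{int}K)\cap\{F>-b\}\subset N\setminus L .
$$
Conversely, a full orbit in the compact set $N$ has limit points at both ends. So $S(F)$ is the largest invariant subset of $N$. It is compact, and condition 1 holds. Conditions 2 and 3 hold because a forward orbit starting in $N$ stays in $N$ exactly as long as $F\ge-b$. Thus $(N,L)$ is an index pair for $S(F)$.

The forward flow preserves each of the sets
$$X^-\subset N\cup X^-\subset X^+,$$
and $(*)$ gives $\phi_T(X^+)\subset N\cup X^-$. So the inclusion $(N\cup X^-,X^-)\subset(X^+,X^-)$ is a homotopy equivalence of pairs, with inverse $\phi_T$. Hence
$$
N/L=(N\cup X^-)/X^-\simeq X^+/X^- .
$$

### Step 3. $X^+/X^-$ is the Thom space

Let $p:M\times\mathbb R^k\to M$ be the projection. Since $F$ is affine in $\lambda$, the fibres of $p$ in $X^+$ and in $X^-$ are convex. A set with convex fibres and a continuous section retracts onto that section along straight lines.

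Over $Z$ we have $F=f>-b$, so $X^-$ lies over $M\setminus Z$. There it has the section $\lambda=-(f+b)h/|h|^2$. Hence $p:X^-\to M\setminus Z$ is a homotopy equivalence.

Now truncate this section so that it extends to all of $M$:
$$
\sigma(x)=\Big(x,\ -\frac{(f(x)+b)\,h(x)}{\max(|h(x)|,\varepsilon)^2}\Big).
$$
On $E$ we have $F\circ\sigma=-b$. On $D$ the value of $F\circ\sigma$ lies between $-b$ and $f<b$. So $\sigma$ is a map of pairs
$$\sigma:(M,E)\to(X^+,X^-).$$

As a section of $X^+$, it is a homotopy equivalence $M\to X^+$. It is also a homotopy equivalence $E\to X^-$, because $p\circ\sigma|_E$ is the inclusion $E\subset M\setminus Z$. Finally, $E$ and $X^-$ are regular sublevel sets of $-|h|^2$ and $F$. The fact on maps of pairs gives
$$
X^+/X^-\simeq M/E ,
$$
which is the Thom space. ∎

## 3. Proof of Theorem A

We check the hypotheses of Theorem 1 for $M=V$.

**The constraint.** For a loop $z$ put $q(z)=(\|z_1\|,\dots,\|z_n\|)\in\mathbb C^n$. Then
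$$
h(z)=\mu(q(z))-\tau,\qquad |q(z)|=\|z\|. \tag{1}
$$
By (H), $h|_V$ is proper. The differentials of $h|_V$ at $z$ and of $\mu$ at $q(z)$ have the same image, namely $\operatorname{span}\{a_j:z_j\ne0\}$. By (H) again, $0$ is a regular value of $h|_V$.

**The metrics.** The metric $g_0$ is Euclidean. For $g_1$, the tangent vectors to the gauge orbit are $(-iA_\xi z,-\partial_t\xi)$ with $\bar\xi=0$. Since $\partial_t\xi$ is orthogonal to the constants,
$$
|(\hat z,\hat\eta)|_{g_1}^2=|\hat\eta|^2+\inf_{\bar\xi=0}\Big(\|\hat z+iA_\xi z\|^2+\|\partial_t\xi\|^2\Big). \tag{2}
$$
So $g_1$ is the product of a metric on $V$ and the Euclidean metric on $\mathbb R^k$. Since $z\perp iA_\xi z$ pointwise, for every $\xi$ we have
$$
|\langle z,\hat z\rangle|=|\langle z,\hat z+iA_\xi z\rangle|\le\|z\|\,\|\hat z+iA_\xi z\| .
$$
Hence $|\langle z,\hat z\rangle|\le\|z\|\,|\hat z|_{g_1}$. The proper function $\sqrt{1+\|z\|^2}$ on $V$ is therefore $1$-Lipschitz for $g_1$. So closed $g_1$-bounded sets are compact, and $g_1$ is complete.

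Theorem 1 now applies to both metrics. ∎

*Remark.* The introduction of [F1] describes the invariant set as the union of the trajectories that converge at both ends. This is the same set. Indeed, $\mathcal A_0|_{V\times\mathbb R^k}$ is a polynomial, and a gradient trajectory of a real analytic function converges if it stays in a compact set [Ł].

## 4. The companion theorems

The gauge transformations with $\xi=\theta+2\pi vt$, where $\theta\in\mathbb R^k$ and $v\in\mathbb Z^k$, give an action of $H=T^k\times\mathbb Z^k$ on $\mathscr L_0$. The $g_0$-gradient of $\mathcal A_0$ is $(w,h(z))$, where
$$w=i\partial_tz+A_\eta z .$$
A *flow line* is a smooth solution $\mathbb R\to\mathscr L_0$ of the negative gradient equation of $\mathcal A_0$. Its *energy* is $\int_{\mathbb R}(\|w\|^2+|h(z)|^2)\,ds$.

**Theorem B** (Frauenfelder). *A $g_0$-flow line that converges at both ends lies in a finite dimensional approximation.*

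*Proof.* This is the argument of [F1]. The Fourier coefficients of $z_j$ satisfy
$$\partial_sz_{jm}=(2\pi m-\langle a_j,\eta\rangle)z_{jm},$$
and they are bounded. Let $\eta^\pm$ be the limits of $\eta$. A nonzero solution grows exponentially at one end unless $\langle a_j,\eta^-\rangle\le2\pi m\le\langle a_j,\eta^+\rangle$. This leaves finitely many $m$. ∎

**Theorem C** (Frauenfelder). *There is a path $g_r$, $r\in[0,1]$, of $H$-invariant metrics from $g_0$ to $g_1$ with the following property. Let $y_\nu$ be $g_{r_\nu}$-flow lines of uniformly bounded energy. After applying elements of $H$, a subsequence converges in $C^\infty_{\rm loc}$ to a $g_r$-flow line for some $r\in[0,1]$.*

The proof in [F1] uses a pointwise bound, a second gauge fixing on finite cylinders, and an estimate for a Neumann problem. We need none of these. We bound $\|z(s)\|$ and then bootstrap in the given gauge. For $n=k=1$, an $L^2$ maximum principle and the first elliptic steps appear in [F2], where they are used to prove a pointwise bound.

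*Proof.* **The metrics.** For $\beta\in L^2(S^1,\mathbb R^k)$ let
$$
J\beta(t)=\int_0^1(\tfrac12-t')\,\beta(t-t')\,dt' .
$$
This is the mean-zero primitive of $\beta-\bar\beta$. Define a bounded operator between $L^2$ spaces by $B_z\beta=-iA_{J\beta}z$, and set
$$
\begin{aligned}
|(\hat z,\hat\eta)|^2_{g_r}&=|\hat\eta|^2+\min_\beta\big(\|\hat z-rB_z\beta\|^2+\|\beta\|^2\big)\\
&=|\hat\eta|^2+\big\langle\hat z,(1+r^2B_zB_z^*)^{-1}\hat z\big\rangle .
\end{aligned}
$$
The minimum is attained at $\beta=rB_z^*(1+r^2B_zB_z^*)^{-1}\hat z$, which gives the second line. For $r=0$ this is $g_0$. For $r=1$ it is (2), with $\beta=\partial_t\xi$. It is the same path as in [F1]. An element of $H$ translates $\eta$ and multiplies $z$ by a loop $U$ of diagonal unitary matrices. Since $B_{Uz}=UB_z$, each $g_r$ is $H$-invariant.

Integration by parts gives
$$
\langle B_z\beta,w\rangle=-\langle J\beta,\partial_t\mu(z)\rangle=\big\langle\beta,\mu(z)-\overline{\mu(z)}\big\rangle .
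$$
So $B_z^*w=\mu(z)-\overline{\mu(z)}$. The $g_r$-gradient is $(w+r^2B_zB_z^*w,\ h(z))$, and the flow equations are
$$
(\partial_s+i\partial_t)z=(iA_\xi-A_\eta)z,\qquad \xi=r^2J\mu(z),\qquad \partial_s\eta=-h(z). \tag{3}
$$
These equations and the energy are $H$-invariant.

**An $L^2$ bound.** Along a flow line of finite energy put $u(s)=\frac14\|z(s)\|^2$. Since $z\perp iA_\xi z$,
$$
u'=-\tfrac12\langle z,w\rangle=-\mathcal A_0-\langle\eta,\tau\rangle .
$$
Differentiating again,
$$
u''=|\nabla^{g_r}\mathcal A_0|_{g_r}^2+\langle h,\tau\rangle\ge|h|\,(|h|-|\tau|).
$$
By (1) and (H) there is $R$ such that $\|z\|\ge R$ implies $|h(z)|\ge|\tau|+1$. So $u$ has no local maximum at which $\|z\|\ge R$. Since $\int|h|^2ds<\infty$, there are arbitrarily large positive and negative $s$ with $\|z(s)\|<R$. Hence $\|z(s)\|<R$ for all $s$. The constant $R$ depends on neither $r$ nor the flow line.

**Bootstrapping.** Let $Q_\ell=[-\ell,\ell]\times S^1$. We use the interior estimate for the Cauchy–Riemann operator [MS, Appendix B]: for $m\ge0$ and $1<p<\infty$,
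$$
\|z\|_{W^{m+1,p}(Q_\ell)}\le c_{m,p,\ell}\big(\|(\partial_s+i\partial_t)z\|_{W^{m,p}(Q_{\ell+1})}+\|z\|_{W^{m,p}(Q_{\ell+1})}\big). \tag{4}
$$

Write $y_\nu=(z_\nu,\eta_\nu)$, and use $H$ to arrange $\eta_\nu(0)\in[0,2\pi)^k$. The $L^2$ bound shows that $\mu(z_\nu(s))$ is uniformly bounded in $L^1(S^1)$. Since $J$ has a bounded kernel, $\xi_\nu$ and $\partial_s\eta_\nu$ are uniformly bounded. So (3) gives
$$|(\partial_s+i\partial_t)z_\nu|\le C_\ell|z_\nu|\quad\text{on }Q_\ell .$$
By (4), $z_\nu$ is bounded in $W^{1,2}_{\rm loc}$. By the Sobolev embedding it is bounded in $L^4_{\rm loc}$, and by (4) again in $W^{1,4}_{\rm loc}$.

Suppose $z_\nu$ is bounded in $W^{m,4}_{\rm loc}$, where $m\ge1$. The space $W^{m,4}(Q_\ell)$ is a Banach algebra. Both $J$ and the mean value act boundedly on it, being convolutions in $t$ with bounded kernels. By (3), the sequences $\xi_\nu$, $\eta_\nu$ and $(\partial_s+i\partial_t)z_\nu$ are then bounded in $W^{m,4}_{\rm loc}$. By (4), $z_\nu$ is bounded in $W^{m+1,4}_{\rm loc}$.

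By induction and the Sobolev embedding, all derivatives of $y_\nu$ are locally uniformly bounded. By Arzelà–Ascoli, a subsequence converges in $C^\infty_{\rm loc}$, and we may assume $r_\nu\to r$. The limit solves (3). ∎

## References

[CG] K.-C. Chang and N. Ghoussoub, *The Conley index and the critical groups via an extension of Gromoll–Meyer theory*, Topol. Methods Nonlinear Anal. 7 (1996), 77–93.

[DP] B. Davison and T. Pădurariu, *Deformed dimensional reduction*, arXiv:2001.03275.

[F1] U. Frauenfelder, *Finite dimensional approximations for the symplectic vortex equations*, arXiv:math/0408102.

[F2] U. Frauenfelder, *Vortices on the cylinder*, Int. Math. Res. Not. (2006); arXiv:math/0507285.

[FW] U. Frauenfelder and J. Weber, *Lagrange multipliers and adiabatic limits I*, arXiv:2210.11221.

[GM] D. Gromoll and W. Meyer, *On differentiable functions with isolated critical points*, Topology 8 (1969), 361–369.

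[Ł] S. Łojasiewicz, *Sur les trajectoires du gradient d'une fonction analytique*, Seminari di Geometria 1982–1983, Università di Bologna (1984), 115–117.

[M] J. P. May, *A Concise Course in Algebraic Topology*, University of Chicago Press, 1999.

[MS] D. McDuff and D. Salamon, *J-holomorphic Curves and Symplectic Topology*, AMS Colloquium Publications 52, 2004.

[S] D. Salamon, *Connected simple systems and the Conley index of isolated invariant sets*, Trans. Amer. Math. Soc. 291 (1985), 1–41.

[SX] S. Schecter and G. Xu, *Morse theory for Lagrange multipliers and adiabatic limits*, J. Differential Equations 257 (2014); arXiv:1211.3028.
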